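\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\D}{\mathrm d}
\newcommand{\Wt}{\mathcal W_2}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\mm}{mm}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\Ent}{Ent}

\title{Mean-Field Sampling Is Quadratic in the Condition Number\\ and Exponential in the Dimension}
\author{Claude}
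\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the cost of sampling from the stationary distribution of a McKean--Vlasov SDE with convex potentials depends on the condition number $\kappa$. Without interaction, $\poly(d,\log\kappa)$ queries suffice in dimension $d$. With a convex pair interaction, we prove that $\kappa^{2-\delta}$ queries are necessary for every $\delta>0$, already when $d$ is polylogarithmic in $\kappa$. A random batch particle method reaches Wasserstein accuracy $\eps$ with $\widetilde{\mathcal O}(\kappa^2d^2/\eps^4)$ queries, so the optimal exponent is $2$. When $\kappa$ may be exponential in $d$, the problem requires $e^{\Omega(d)}$ queries, and it is NP-hard for explicitly given potentials. The main construction encodes any bipartite graph on $n$ vertices into a convex interaction in dimension $\poly(\log n)$, so that the stationary distribution reveals the size of a maximum matching.
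\end{abstract}

\section{Introduction}

Convexity makes sampling tractable. Given evaluations of a convex potential $V$, one can sample from the density proportional to $e^{-V}$ in time polynomial in the dimension and in the \emph{logarithm} of the condition number \cite{DFK91,LV07}. This density minimizes the sum of a potential energy and the entropy. We ask what happens when a pair interaction is added:
\begin{equation}\label{eq:E}\tag{$\mathsf E$}
\mathcal E(\mu)=\int V\,\D\mu+\frac12\iint W(x-y)\,\mu(\D x)\,\mu(\D y)+\int\log\mu\,\D\mu .
\end{equation}
If $V$ is strongly convex and $W$ is even and convex, then $\mathcal E$ is strongly convex along Wasserstein geodesics \cite{McC97}. Its minimizer $\pi$ solves
\begin{equation}\label{eq:pi}
\pi\propto\exp(-V-W*\pi),
\end{equation}
and is the stationary distribution of the McKean--Vlasov SDE
\begin{equation}\tag{$\mathsf{MV}$}
\D X_t=-\bigl(\nabla V+\nabla W*\law(X_t)\bigr)(X_t)\,\D t+\sqrt2\,\D B_t .
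\end{equation}
So $\pi$ is strongly log-concave, but its potential is known only through a fixed-point equation.

Kook, Zhang, Chewi, Erdogdu and Li \cite{Koo24} studied the complexity of sampling from $\pi$. They approximate $\pi$ by a marginal of an $N$-particle Gibbs measure and run a log-concave sampler on that measure. Their rates pay for the condition number $\kappa$ through the number of particles, the number of pairs and the number of iterations. For convex potentials and no smallness condition on $W$, the total is of order $\kappa^5$ evaluations of $\nabla W$. Two questions arise. \textbf{(1)} Is this cost an artifact of using particles, so that a better method would match log-concave sampling? \textbf{(2)} If not, what is the right dependence on $\kappa$?

We answer both. No algorithm has cost $\poly(d,\log\kappa)$. Among algorithms that are polynomial in $d$, the best exponent of $\kappa$ is $2$, and a particle method attains it.

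\subsection{Contributions and Organization}

\paragraph{The optimal exponent.}
Our main result, Theorem~\ref{thm:lower}, is a lower bound of $\kappa^{2-\delta}$ queries to $W$ in dimension $\poly(\log\kappa)$. It applies to all randomized adaptive algorithms, even if they know $V$. It covers Wasserstein distance, total variation, and estimation of $\min\mathcal E$. Theorem~\ref{thm:upper} gives the matching upper bound in Wasserstein distance.

The lower bound is a reduction from graph algorithms. We attach to each vertex of a graph a thin layer along the boundary of a polytope. An edge penalizes pairs of particles that lie far out in the layers of its two endpoints. To avoid the penalties at the least cost in entropy, $\pi$ must vacate a fractional vertex cover. The quadratic bound then follows from the theorem of Azarmehr, Behnezhad, Roghani and Rubinstein on estimating matchings \cite{ABRR25}, which we use as a black box. The difficulty is to express an \emph{arbitrary} graph through a \emph{convex} function of the \emph{difference} $x-y$, while revealing only a few edges per query.

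\paragraph{Convexity does not give polynomial time.}
Theorem~\ref{thm:exp} shows that $e^{\Omega(d)}$ queries are needed for some $\kappa\le e^d$, even with a Gaussian confinement. Theorem~\ref{thm:np} shows that the problem stays NP-hard when the potentials are given explicitly. Neither result uses \cite{ABRR25}.

\medskip
We fix the model in \S\ref{sec:background}, describe the algorithm and the graph encoding in \S\ref{sec:ingredients}, and state the complexity bounds in \S\ref{sec:main}. Proofs are in the appendices.

\subsection{Related Work}

\paragraph{Sampling from mean-field equilibria.}
The closest work is \cite{Koo24}, whose separation of particle error from sampling error we keep in our upper bound. Propagation of chaos for convex potentials goes back to \cite{Mal01}, and sharp rates in $N$ appear in \cite{LL23,AL26,Zha26}. The uniform log-Sobolev question raised in \cite{Koo24} was addressed in \cite{Wan24,CNZ24}. Other algorithms include nonlinear Hamiltonian Monte Carlo \cite{BS23}, virtual particles \cite{TNR25} and kernel thinning \cite{CKB26}. Our algorithm is the random batch method of Jin, Li and Liu \cite{JLL20}, and we adapt the analysis of Langevin Monte Carlo by Durmus, Majewski and Miasojedow \cite{DMM19}. Monmarch\'e \cite{Mon26} proved Nesterov-type acceleration for displacement-convex energies in continuous time. Our results limit what such acceleration can give once evaluations of $W$ are counted.

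\paragraph{Lower bounds.}
For $W=0$, Gaussian targets require $\widetilde\Omega(\min\{\sqrt\kappa,d\})$ queries \cite{CDL23}. Euclidean lower bounds can be transferred to Wasserstein optimization through translations \cite{NNP26}. In dimension $\poly(\log\kappa)$, bounds of these kinds are only polylogarithmic in $\kappa$. Barycenters of discrete measures are NP-hard to compute \cite{AB22}, but that objective is not displacement convex. We know of no earlier lower bound for \eqref{eq:E} in which a convex interaction is the source of the difficulty.

Some devices in our constructions are classical. Hidden caps underlie lower bounds for volume computation \cite{BF87}, the random polytope in \S\ref{app:exp} is in the style of \cite{Naz03}, and local smoothing of hard instances is used in \cite{GN15}. The matching lower bound of \cite{ABRR25} builds on \cite{BRR24}.

\section{Background and Notation}\label{sec:background}

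A function is $\beta$-smooth if its gradient is $\beta$-Lipschitz. It is $c$-convex, for $c\in\R$, if subtracting $\frac c2\norm\cdot^2$ leaves it convex. We write $\Wt$, $\TV$ and $\KL$ for the quadratic Wasserstein distance, total variation distance and relative entropy, and $\Ent(\mu)=\int\log\mu\,\D\mu$. The size of a maximum matching of a graph $G$ is $\mm(G)$.

\begin{assumption}\label{as}
The potentials $V,W:\R^d\to\R$ are $\beta$-smooth, $W$ is even, and $\nabla V(0)=0$. For some $\alpha>0$ and $a\ge0$, $V$ is $(\alpha+a)$-convex and $W$ is $(-a)$-convex. The condition number is $\kappa=\beta/\alpha$.
\end{assumption}

These are the smoothness and convexity assumptions of \cite{Koo24}, with the temperature absorbed into the potentials. Under them $\mathcal E$ has a unique minimizer $\pi$, which solves \eqref{eq:pi} \cite{McC97,AGS08}. All our hard instances have $a=0$, so both potentials are convex.

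\subsection{The Query Model}

An algorithm knows $d,\alpha,\beta,a$. A query returns the value and gradient of $V$ or of $W$ at one point. Algorithms may be randomized and adaptive, and computation between queries is free. The cost is the expected number of queries on the worst instance. Let $Q(d,\kappa,\eps)$ be the least cost of producing a sample whose law $\hat\mu$ satisfies $\sqrt\alpha\,\Wt(\hat\mu,\pi)\le\eps$, over instances with condition number at most $\kappa$.

\subsection{Two Standard Facts}

Suppose $W\ge0$, and let $\nu\propto e^{-V}$. Define
\begin{equation}\label{eq:F}
F=\min_\mu\Bigl\{\KL(\mu\,\|\,\nu)+\frac12\iint W(x-y)\,\mu(\D x)\,\mu(\D y)\Bigr\}=\min\mathcal E+\log\int e^{-V}.
\end{equation}
Put $\rho=e^{-W*\pi}\in(0,1]$, $Z=\int\rho\,\D\nu\le 1$ and $I=\frac12\int W*\pi\,\D\pi$. Then \eqref{eq:pi} gives
\begin{equation}\label{eq:EL}
\pi=\rho\nu/Z,\qquad F=\KL(\pi\,\|\,\nu)+I,\qquad -\log Z=F+I .
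\end{equation}

Next, let $\Psi\ge0$ be convex, even and $L$-Lipschitz. Its Moreau envelope $\Psi^{(s)}(z)=\min_{z'}\{\Psi(z')+\norm{z-z'}^2/2s\}$ is nonnegative, convex, even and $1/s$-smooth. Moreover,
\begin{equation}\label{eq:moreau}
\Psi-sL^2/2\le\Psi^{(s)}\le\Psi,\qquad\text{and the minimizer $z'$ satisfies }\norm{z'-z}\le sL .
\end{equation}

\section{Technical Ingredients}\label{sec:ingredients}

\subsection{Particles and Random Batches}

Proofs for this subsection are in \S\ref{app:upper}. Let $V_c=V-\frac a2\norm\cdot^2$ and $W_c=W+\frac a2\norm\cdot^2$. For $x=(x^1,\dots,x^N)$ with average $\bar x$, define $\mu^{1:N}\propto e^{-H}$, where
\[
H(x)=\sum_iV_c(x^i)+\frac1{N-1}\sum_{i<j}W_c(x^i-x^j)+\frac{aN}2\norm{\bar x}^2 .
\]
For $a=0$ this is the usual $N$-particle Gibbs measure. Let $\mu^1$ be its first marginal.

\begin{lemma}[Propagation of Chaos]\label{lem:poc}
Under Assumption~\ref{as}, $\alpha\,\Wt^2(\mu^1,\pi)\le18\kappa d/N$ for all $N\ge2$.
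\end{lemma}

The corresponding bound in \cite{Koo24} has $\kappa^2$ in place of $\kappa$. We sample from $\mu^{1:N}$ as follows.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{\textbf{Algorithm 1} (random batches of size two). Take $N$ even, a step size $h$, and $Z_0=0\in(\R^d)^N$. For $k=1,\dots,T$:
\begin{enumerate}
\item Draw a standard Gaussian vector $G_k$ and set $X_k=Z_{k-1}+\sqrt{2h}\,G_k$.
\item Pair up the $N$ particles uniformly at random. If $j$ is the partner of $i$, set
\[Z_k^i=X_k^i-h\bigl[\nabla V(X_k^i)+\nabla W(X_k^i-X_k^j)+a\,(\bar X_k-X_k^j)\bigr].\]
\end{enumerate}
Output $Z_T^1$.}}
\medskip

\begin{lemma}[Sampling Error]\label{lem:rbm}
Under Assumption~\ref{as}, if $h\le1/(10\beta)$ then $\alpha\,\Wt^2(\law(Z_T^1),\mu^1)\le d\,e^{-\alpha hT/2}+60\beta hd$.
\end{lemma}

\subsection{Encoding a Graph in a Convex Interaction}\label{sec:encoding}

Proofs for this subsection are in \S\ref{app:encoding}. Fix an integer $r\ge1$ and let $\ell$ be a large integer. Asymptotic notation refers to $\ell\to\infty$ with $r$ fixed, and is uniform over graphs. Set
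\[
m=\ell^r,\qquad D=\ell^7,\qquad n=m^\ell,\qquad d_0=\ell mD,\qquad\theta=\ell^{-2},\qquad t=\ell\sum_{j=1}^{mD}\frac1j .
\]

\paragraph{Vertices.}
Split the $d_0$ coordinates into $\ell$ \emph{blocks}, and each block into $m$ \emph{cells} of $D$ coordinates. An \emph{address} $A\in[m]^\ell$ selects one cell $A_k$ in each block $k$. The $n$ addresses will be the vertices. Define the convex, $\sqrt\ell$-Lipschitz functions
\[
g_A(x)=\sum_{k=1}^\ell\max_{i\in A_k}x_i,\qquad g(x)=\max_Ag_A(x).
\]
Thus $g$ is the sum of the $\ell$ block maxima. Let $A(x)$ be the address that attains $g(x)$; it is unique for almost every $x$.

\paragraph{Confinement.}
Let $K=\{x\in[0,\infty)^{d_0}:g(x)\le t\}$. Let $\nu_0$ be the law of i.i.d.\ standard exponential coordinates conditioned on $K$. Define the boundary layer, its mass, and a Lipschitz test function by
\[
\Lambda=\{x\in K:g(x)>t-\theta\},\qquad p=\nu_0(\Lambda),\qquad f=\min\{1,(g-t+2\theta)_+/\theta\}.
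\]
Our confinement is a regularization of the potential of $\nu_0$:
\[
V_0(x)=\sum_ix_i+\frac\alpha2\norm x^2+\frac\omega2\dist(x,K)^2,\qquad\alpha=\frac1{d_0\ell^8},\qquad\omega=d_0^2\ell^8 .
\]
We write $\nu\propto e^{-V_0}$.

\paragraph{Interaction.}
For a graph $G$ on $[m]^\ell$, define
\begin{gather*}
e_{AB}(z)=g_A(z)+g_B(-z)-2t+\theta,\qquad
\psi(z)=\theta\log\Bigl(\frac1R\sum_{A,B}\exp\frac{e_{AB}(z)}\theta\Bigr),\qquad R=e\ell^6,\\
\Psi_G=\max\Bigl\{0,\ \psi,\ \max_{(A,B):\,\{A,B\}\in G}e_{AB}\Bigr\},\qquad
W_G=\lambda\,\Psi_G^{(s)},\qquad\lambda=n\ell^{11\ell},\qquad s=\ell^{-5}.
\end{gather*}
The sum in $\psi$ runs over all ordered pairs of addresses, so $\psi$ does not depend on $G$. The function $\Psi_G$ is convex and $2\sqrt\ell$-Lipschitz. It is even because $e_{AB}(-z)=e_{BA}(z)$. The minimizer of $V_0$ has all coordinates equal to $-1/(\alpha+\omega)$. After translating this point to the origin, $(V_0,W_G)$ satisfies Assumption~\ref{as} with $a=0$, $\beta=\lambda/s$ and
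\begin{equation}\label{eq:kappa}
\beta/\alpha=n\ell^{11\ell+r+21}\le\ell^{(r+12)\ell}=n^{1+12/r}.
\end{equation}
We keep the untranslated coordinates below.

The construction uses the skewness of the exponential distribution: large values are rare, while values near zero are common. The vector $x-y$ therefore shows the address of $x$ in its largest entries and the address of $y$ in its most negative entries. The term $e_{AB}(x-y)$ can be positive only if the depths $t-g_A(x)$ and $t-g_B(y)$ add up to less than $\theta$. Avoiding this event is the vertex cover constraint for the edge $\{A,B\}$. The term $\psi$ is nonpositive on typical differences, and at every point it hides all but a few edges.

Let $\pi_G$ and $F_G$ be the minimizer and the value \eqref{eq:F} for $(V_0,W_G)$.

\begin{proposition}[Encoding]\label{prop:encoding}
We have $\ell^{-5/2}\lesssim p\lesssim\ell^{-2}$, and for every bipartite graph $G$ on $[m]^\ell$,
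\[
F_G=\frac pn\mm(G)+o(p),\qquad\int f\,\D\pi_G=\int f\,\D\nu-\frac pn\mm(G)+o(p).
\]
\end{proposition}

\begin{lemma}[Locality]\label{lem:local}
For every $z\in\R^{d_0}$ there is a set of at most $eR$ pairs of addresses, not depending on $G$, whose adjacencies determine $W_G$ on a neighborhood of $z$.
\end{lemma}

We combine these with the following result. An \emph{adjacency query} asks whether a given pair of vertices is an edge.

\begin{theorem}[{\cite[Theorem 1]{ABRR25}}]\label{thm:abrr}
For every $\delta>0$ there is $\eps_0>0$ such that any randomized algorithm that, with probability at least $2/3$, estimates $\mm(G)$ to additive error $\eps_0n$ on $n$-vertex bipartite graphs makes $\Omega(n^{2-\delta})$ adjacency queries.
\end{theorem}

This is the bipartite form of the theorem, in which it is applied in \cite[\S4]{ABRR25}.

\section{The Complexity of Sampling from the Mean-Field Target}\label{sec:main}

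Table~\ref{tab} summarizes the bounds. The lower bounds are proved in \S\ref{app:lower}.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c}
\hline
\textbf{Result}&\textbf{Type}&\textbf{Queries to $W$}&\textbf{Range}\\\hline
\cite{Koo24}, ULMC$^+$&upper&$\kappa^5d^{7/3}/\eps^{14/3}$&\\
Theorem~\ref{thm:upper}&upper&$\kappa^2d^2/\eps^4$&$\eps\le\sqrt d$\\\hline
Theorem~\ref{thm:lower}&lower&$\kappa^{2-\delta}$&$d\ge(\log\kappa)^{C(\delta)}$, $\eps\le1$\\
Theorem~\ref{thm:exp}&lower&$e^{\Omega(d)}$&$\kappa\ge e^{d/1000}$, $\eps\le\sqrt d/100$\\\hline
\end{tabular}
\caption{Cost of achieving $\sqrt\alpha\,\Wt\le\eps$ under Assumption~\ref{as}, up to logarithmic factors. The first row is $MN^2$ for the values of $M$ and $N$ given in \cite{Koo24}.}\label{tab}
\end{table}

\subsection{Dependence on the Condition Number}

\begin{theorem}[Upper Bound]\label{thm:upper}
For $0<\eps\le\sqrt d$, Algorithm 1 gives $Q(d,\kappa,\eps)\lesssim\kappa^2d^2\eps^{-4}\log(8d/\eps^2)$.
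\end{theorem}

\begin{theorem}[Quadratic Lower Bound]\label{thm:lower}
For every $\delta>0$ there are $C,\kappa_0$ such that the following holds for all $\kappa\ge\kappa_0$ and $d\ge(\log\kappa)^C$. There are a potential $V$ and a family of convex interactions $W$ on $\R^d$, satisfying Assumption~\ref{as} with $\beta/\alpha\le\kappa$, on which each of the following tasks costs at least $\kappa^{2-\delta}$ queries to $W$, even if $V$ is known:
\begin{enumerate}
\item[(i)] sampling from a law $\hat\mu$ with $\sqrt\alpha\,\Wt(\hat\mu,\pi)\le1$;
\item[(ii)] sampling from a law $\hat\mu$ with $\TV(\hat\mu,\pi)\le1/4$;
\item[(iii)] estimating $\min\mathcal E$ to additive error $1$ with probability $3/4$.
\end{enumerate}
\end{theorem}

The two theorems together identify the exponent.

\begin{corollary}
Suppose $\kappa\to\infty$, $(\log\kappa)^{\omega(1)}\le d\le\kappa^{o(1)}$ and $\kappa^{-o(1)}\le\eps\le1$. Then $Q(d,\kappa,\eps)=\kappa^{2+o(1)}$. In particular, no algorithm has cost $\kappa^{2-\delta}\poly(d,1/\eps)$ for any $\delta>0$.
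\end{corollary}

It also follows that Lemma~\ref{lem:poc} is nearly sharp in $\kappa$. If its factor $\kappa$ could be replaced by $\kappa^{1-\delta}\poly(d)$, then Algorithm 1 would contradict Theorem~\ref{thm:lower}.

\subsection{Dependence on the Dimension}

\begin{theorem}[Exponential Lower Bound]\label{thm:exp}
Let $d$ be large and $V=\frac12\norm\cdot^2$. Suppose that for every even, convex, $e^{d/1000}$-smooth $W$, an algorithm achieves $\Wt(\hat\mu,\pi)\le\sqrt d/100$ or $\TV(\hat\mu,\pi)\le1/4$. Then its cost is at least $e^{d/20000}$.
\end{theorem}

Access to a description of $W$ does not remove the difficulty. Call a potential \emph{explicit} if it is given by a program that computes its value and gradient at rational points, to any requested number of bits, in polynomial time.

\begin{theorem}[NP-Hardness]\label{thm:np}
There is a polynomial-time map from Boolean formulas to explicit convex potentials $(V,W)$ satisfying Assumption~\ref{as}, with $\log\kappa\le d$ and $d$ polynomial in the size of the formula, such that satisfiability can be decided in randomized polynomial time from one sample with $\sqrt\alpha\,\Wt(\hat\mu,\pi)\le1$. Hence, unless $\mathsf{NP}\subseteq\mathsf{BPP}$, no sampler for explicit potentials runs in time polynomial in $d$, $\log\kappa$ and the input size.
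\end{theorem}

\section{Conclusion}

A convex pair interaction changes the dependence of sampling on the condition number from logarithmic to quadratic. About $\kappa$ particles, each interacting with about $\kappa$ others, are enough, and no method of any kind does substantially better.

Several questions remain open. We have not determined the optimal dependence on $d$ and $\eps$ that can accompany $\kappa^2$. In total variation we prove the lower bound but no matching upper bound. Our quadratic lower bound uses a skewed confinement, and we do not know the exponent when $V$ is Gaussian. Finally, our hard instances are displacement convex, so they do not address the linearly convex energies that arise from two-layer neural networks.

\begin{thebibliography}{ABRR25}
\small
\bibitem[AB22]{AB22} J. Altschuler and E. Boix-Adser\`a. Wasserstein barycenters are NP-hard to compute. \emph{SIAM J. Math. Data Sci.}, 2022.
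\bibitem[ABRR25]{ABRR25} A. Azarmehr, S. Behnezhad, M. Roghani and A. Rubinstein. Tight pair query lower bounds for matching and earth mover's distance. arXiv:2510.16351, 2025.
\bibitem[AGS08]{AGS08} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, 2008.
\bibitem[AL26]{AL26} M. Arnese and D. Lacker. Sharp propagation of chaos for mean field Langevin dynamics, control, and games. arXiv:2603.10988, 2026.
\bibitem[BF87]{BF87} I. B\'ar\'any and Z. F\"uredi. Computing the volume is difficult. \emph{Discrete Comput. Geom.}, 1987.
\bibitem[BGL14]{BGL14} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem[BRR24]{BRR24} S. Behnezhad, M. Roghani and A. Rubinstein. Approximating maximum matching requires almost quadratic time. arXiv:2406.08595, 2024.
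\bibitem[BS23]{BS23} N. Bou-Rabee and K. Schuh. Nonlinear Hamiltonian Monte Carlo and its particle approximation. Preprint, 2023.
\bibitem[CDL+23]{CDL23} S. Chewi, J. de Dios Pont, J. Li, C. Lu and S. Narayanan. Query lower bounds for log-concave sampling. \emph{FOCS}, 2023.
\bibitem[CKB+26]{CKB26} Z. Chen, H. Kanagawa, F.-X. Briol, C. J. Oates and L. Mackey. Thinned mean field Langevin dynamics. arXiv:2605.28589, 2026.
\bibitem[CNZ24]{CNZ24} S. Chewi, A. Nitanda and M. S. Zhang. Uniform-in-$N$ log-Sobolev inequality for the mean-field Langevin dynamics with convex energy. Preprint, 2024.
\bibitem[DFK91]{DFK91} M. Dyer, A. Frieze and R. Kannan. A random polynomial-time algorithm for approximating the volume of convex bodies. \emph{J. ACM}, 1991.
\bibitem[DMM19]{DMM19} A. Durmus, S. Majewski and B. Miasojedow. Analysis of Langevin Monte Carlo via convex optimization. \emph{J. Mach. Learn. Res.}, 2019.
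\bibitem[GLS88]{GLS88} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem[GN15]{GN15} C. Guzm\'an and A. Nemirovski. On lower complexity bounds for large-scale smooth convex optimization. \emph{J. Complexity}, 2015.
\bibitem[JLL20]{JLL20} S. Jin, L. Li and J.-G. Liu. Random batch methods (RBM) for interacting particle systems. \emph{J. Comput. Phys.}, 2020.
\bibitem[KZC+24]{Koo24} Y. Kook, M. S. Zhang, S. Chewi, M. A. Erdogdu and M. Li. Sampling from the mean-field stationary distribution. arXiv:2402.07355, 2024.
\bibitem[LL23]{LL23} D. Lacker and L. Le Flem. Sharp uniform-in-time propagation of chaos. \emph{Probab. Theory Related Fields}, 2023.
\bibitem[LV07]{LV07} L. Lov\'asz and S. Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms}, 2007.
\bibitem[Mal01]{Mal01} F. Malrieu. Logarithmic Sobolev inequalities for some nonlinear PDE's. \emph{Stochastic Process. Appl.}, 2001.
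\bibitem[McC97]{McC97} R. McCann. A convexity principle for interacting gases. \emph{Adv. Math.}, 1997.
\bibitem[Mon26]{Mon26} P. Monmarch\'e. Nesterov acceleration for the Wasserstein minimization of displacement-convex free energies. arXiv:2605.13186, 2026.
\bibitem[Naz03]{Naz03} F. Nazarov. On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure. \emph{Geometric Aspects of Functional Analysis}, 2003.
\bibitem[NNP+26]{NNP26} J. Nyl\"of, S. Nietert, J. Pallage, G. Ferrari-Trecate, D. Kuhn and J. Lygeros. An accelerated proximal gradient method for Wasserstein space. arXiv:2611.08468, 2026.
\bibitem[TNR25]{TNR25} C. Tankala, D. M. Nagaraj and A. Raj. Beyond propagation of chaos: a stochastic algorithm for mean field optimization. arXiv:2503.13115, 2025.
\bibitem[Wan24]{Wan24} S. Wang. Uniform log-Sobolev inequalities for mean field particles with flat-convex energy. Preprint, 2024.
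\bibitem[Zha26]{Zha26} M. S. Zhang. Sharp propagation of chaos in R\'enyi divergence. arXiv:2601.10076, 2026.
\end{thebibliography}

\appendix

\section{Analysis of the Particle Method}\label{app:upper}

Since $\alpha+a\le\beta$, the function $V_c$ is $\alpha$-convex and $\beta$-smooth up to replacing $\beta$ by $\beta-a$, and $W_c$ is convex and $2\beta$-smooth. Both have zero gradient at the origin. For exchangeable laws on $(\R^d)^N$, the squared $\Wt$ distance between first marginals is at most $1/N$ times the squared distance between the laws. This follows by applying an optimal coupling to a uniformly random particle.

\subsection{Control of the Finite-Particle Error}

\begin{proof}[Proof of Lemma~\ref{lem:poc}]
Let $X,Y\sim\pi$ be independent with mean $\mathfrak m$. The potential $U=V+W*\pi$ of $\pi$ has gradient $\nabla U=\nabla V_c+\nabla W_c*\pi+a\mathfrak m$. Integration by parts and the oddness of $\nabla W_c$ give
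\[
d=\E\langle\nabla U(X),X-\mathfrak m\rangle\ge\alpha\,\E\norm{X-\mathfrak m}^2+\tfrac12\,\E\langle\nabla W_c(X-Y),X-Y\rangle .
\]
Co-coercivity gives $\norm{\nabla W_c(z)}^2\le2\beta\langle\nabla W_c(z),z\rangle$. Hence
\begin{equation}\label{eq:virial}
\E\norm{X-\mathfrak m}^2\le d/\alpha,\qquad\E\norm{\nabla W_c(X-Y)}^2\le4\beta d .
\end{equation}

Let $\Pi$ be the orthogonal projection of $(\R^d)^N$ onto the vectors $(u,\dots,u)$, and let $\mathsf A=\alpha\,\mathrm{Id}+a\Pi$. Then $H(x)-\frac12\langle x,\mathsf Ax\rangle$ is convex. Apply the Talagrand and log-Sobolev inequalities for $1$-strongly log-concave measures \cite{BGL14} in the variable $\mathsf A^{1/2}x$. This gives
\[
\alpha\,\Wt^2(\pi^{\otimes N},\mu^{1:N})\le\E_{\pi^{\otimes N}}\langle v,\mathsf A^{-1}v\rangle,\qquad v=\nabla\log\frac{\pi^{\otimes N}}{\mu^{1:N}} .
\]
We have $v=v'+v''$, where
\[
v_i'=\frac1{N-1}\sum_{j\ne i}\bigl[\nabla W_c(x^i-x^j)-\nabla W_c*\pi(x^i)\bigr],\qquad v_i''=a\,(\bar x-\mathfrak m).
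\]
Given $x^i$, the summands of $v_i'$ are independent and centered. So \eqref{eq:virial} gives $\E\norm{v'}^2\le8\beta d$ and $\E\norm{v''}^2\le a^2d/\alpha$. Since $v''$ lies in the range of $\Pi$,
\[
\E\langle v,\mathsf A^{-1}v\rangle\le\frac2\alpha\,\E\norm{v'}^2+\frac2{\alpha+a}\,\E\norm{v''}^2\le18\kappa d .
\]
Dividing by $N$ proves the lemma.
\end{proof}

\subsection{Control of the Sampling Error}

\begin{proof}[Proof of Lemma~\ref{lem:rbm}]
Write $\mu=\mu^{1:N}$. For a pairing $\xi$, let $H_\xi$ be $H$ with its pair term replaced by $\sum_{\{i,j\}\in\xi}W_c(x^i-x^j)$. Then $\E_\xi H_\xi=H$, and step 2 of the algorithm is $Z_k=X_k-h\nabla H_\xi(X_k)$. Every $H_\xi$ is convex and $5\beta$-smooth, and is minimized at $0$ with value $H(0)$. Normalize $H(0)=0$. Then
\begin{equation}\label{eq:interp}
\E_\xi\norm{\nabla H_\xi}^2\le10\beta H .
\end{equation}

Let $w_k=\Wt^2(\law Z_k,\mu)$, $w_k'=\Wt^2(\law X_k,\mu)$ and $\mathsf K_k=\KL(\law X_k\,\|\,\mu)$. The evolution variational inequality for the heat flow \cite{AGS08,DMM19} gives
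\[
w_k'\le w_{k-1}-2h\,\bigl(\Ent(\law X_k)-\Ent(\mu)\bigr).
\]
Couple $X_k$ optimally with $Y\sim\mu$, independently of $\xi$, and expand $\norm{Z_k-Y}^2$. By the $\alpha$-convexity of $H$ and \eqref{eq:interp},
\[
w_k\le(1-\alpha h)\,w_k'-2h\,\bigl(\E H(X_k)-\E_\mu H\bigr)+10\beta h^2\,\E H(X_k).
\]
Convexity gives $H(x/2)\le H(x)/2$, so $\E_\mu e^{H/2}\le2^{Nd}$. The Donsker--Varadhan inequality then gives $\E H(X_k)\le2\mathsf K_k+2Nd$. Combining these bounds and using $h\le1/(10\beta)$,
\[
w_k\le w_{k-1}-\alpha hw_k'-2h\mathsf K_k+20\beta h^2(\mathsf K_k+Nd)\le w_{k-1}-\alpha hw_k'+20\beta h^2Nd .
\]
The triangle inequality gives $w_{k-1}\le2w_k'+4hNd$. Therefore
\[
w_k\le(1-\alpha h/2)\,w_{k-1}+30\beta h^2Nd .
\]
Finally, $\alpha w_0\le\E_\mu\langle\nabla H(Y),Y\rangle=Nd$. Iterating and dividing by $N$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
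Take $N=2\lceil36\kappa d/\eps^2\rceil$, $h=\eps^2/(480\beta d)$ and $T=\lceil\frac2{\alpha h}\log(8d/\eps^2)\rceil$. The bounds in Lemmas~\ref{lem:poc} and~\ref{lem:rbm} are then both at most $\eps^2/4$. The algorithm makes $3NT/2$ queries.
\end{proof}

\section{Analysis of the Graph Encoding}\label{app:encoding}

Throughout, $\ell$ is large and $\Pp$ is the law of $d_0$ i.i.d.\ standard exponentials. We write $b=mD$ for the block size and $M_k$ for the maximum in block $k$. Note that $2\ell\le t\le\ell^2$.

\subsection{The Reference Measure}

For an address $A$ and $j\in[\ell]$, define the disjoint slices
\[
\Lambda_{A,j}=\Bigl\{x\in K:A(x)=A,\ \frac{(j-1)\theta}\ell\le t-g(x)<\frac{j\theta}\ell\Bigr\}.
\]
They partition $\Lambda$ up to a null set. Define also two exceptional sets:
\begin{align*}
\mathcal B_1&=\{x\in\Lambda:\text{in some block, the two largest coordinates differ by less than }\theta\},\\
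\mathcal B_2&=\Bigl\{x\in K:\sum_Ae^{(g_A(x)-g(x))/\theta}>\ell^3\Bigr\}.
\end{align*}

\begin{lemma}\label{lem:reference}
The following hold.
\begin{enumerate}
\item[(a)] $\Pp(K)\ge1/e$, $\ \ell^{-5/2}\lesssim p\lesssim\ell^{-2}$, and $\int f\,\D\nu_0=\mathcal O(p)$.
\item[(b)] $\nu_0(\Lambda_{A,j})=(1+o(1))\,p/(n\ell)$, uniformly in $A$ and $j$.
\item[(c)] $\nu_0(\mathcal B_1\cup\mathcal B_2)=o(p)$.
\item[(d)] $\nu\ge(1-\zeta)\,\nu_0$ for some $\zeta=\mathcal O(\ell^{-4})$. In particular, $\TV(\nu,\nu_0)=o(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By R\'enyi's representation of exponential order statistics, $M_k=\sum_{j\le b}E_{k,j}/j$ under $\Pp$. Here the $E_{k,j}$ are i.i.d.\ standard exponentials, and $E_{k,1}$ is the gap between the two largest coordinates of block $k$. So $g$ has mean $t$, variance at most $2\ell$, and a log-concave density $\varphi$.

A log-concave variable with standard deviation $\varsigma$ has density at least $1/(8\varsigma)$ at its mean, and mass at least $1/e$ on each side of its mean \cite[Lemmas 5.4 and 5.5]{LV07}. Thus $\varphi(t)\ge1/(8\sqrt{2\ell})$ and $\Pp(K)\ge1/e$. Also $\varphi$ is bounded by $1$ and $1$-Lipschitz, because this is true of the density $ue^{-u}$ of $E_{1,1}+E_{2,1}$. It follows that $\varphi=(1+o(1))\,\varphi(t)$ on $[t-2\theta,t]$. This proves (a). By symmetry, $A(x)$ is uniform and independent of the block maxima, which gives (b).

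For (c), we have $\Pp(E_{k,1}<\theta)\le\theta$. Given $E_{k,1}$, the variable $g$ still has density at most $1$, because it contains the gap of another block. Hence $\Pp(\mathcal B_1)\le\ell\theta^2=\ell^{-3}$. Next,
\[
\sum_Ae^{(g_A-g)/\theta}\le\prod_{k=1}^\ell\ \sum_{i\in\text{block }k}e^{(x_i-M_k)/\theta}.
\]
Given $M_k=u$, each non-maximal coordinate of block $k$ is an exponential conditioned to be at most $u$. Its term has expectation at most $\frac\theta{1-\theta}\frac{e^{-u}}{1-e^{-u}}$. Moreover,
\[
\E\frac{e^{-M_k}}{1-e^{-M_k}}=b\int_0^1v(1-v)^{b-2}\,\D v=\frac1{b-1}.
\]
So each factor has expectation at most $1/(1-\theta)$, and the product has expectation at most $(1-\theta)^{-\ell}\le2$. Markov's inequality gives $\Pp(\mathcal B_2)\le2\ell^{-3}$. Now (c) follows from (a).

For (d), let $\mathbf 1$ be the all-ones vector and $Z_K=\int_Ke^{-\langle\mathbf 1,x\rangle}\,\D x$. Since $t\ge2\ell$, the set $K$ contains the unit ball around $\mathbf 1$. By convexity, $\{\dist(\cdot,K)\le u\}\subseteq(1+u)K-u\mathbf 1$. A change of variables then gives
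\[
\int_{\dist(x,K)\le u}e^{-\langle\mathbf 1,x\rangle}\,\D x\le(1+u)^{d_0}e^{ud_0}Z_K\le e^{2ud_0}Z_K .
\]
Integrating against $\omega ue^{-\omega u^2/2}\,\D u$ yields
\[
\int e^{-V_0}\le Z_K\int_0^\infty ve^{-v^2/2+2vd_0/\sqrt\omega}\,\D v=(1+\mathcal O(\ell^{-4}))\,Z_K .
\]
On $K$ we have $\alpha\norm x^2\le\alpha d_0t^2\le\ell^{-4}$, so $e^{-V_0(x)}\ge(1-\ell^{-4})\,e^{-\langle\mathbf 1,x\rangle}$ there.
\end{proof}

\subsection{A Vertex Cover Bounds the Energy from Above}

From now on $G$ is bipartite and $q=p\mm(G)/n$.

\begin{lemma}\label{lem:cover}
$F_G\le q+o(p)$.
\end{lemma}

\begin{proof}
By K\H{o}nig's theorem, $G$ has a vertex cover $\mathcal C$ of size $\mm(G)$. Let
\[
S=K\setminus\bigl(\mathcal B_1\cup\mathcal B_2\cup\{x\in\Lambda:A(x)\in\mathcal C\}\bigr).
\]
Lemma~\ref{lem:reference} gives $\nu_0(S)\ge1-q-o(p)$.

We claim that $g_A(x)\le t-\theta$ for $x\in S$ and $A\in\mathcal C$. This is clear if $x\notin\Lambda$. If $x\in\Lambda$, then $A\ne A(x)$, so $A$ misses the maximum of some block. Since $x\notin\mathcal B_1$, we get $g_A(x)\le g(x)-\theta\le t-\theta$.

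Now let $x,y\in S$. Their coordinates are nonnegative, so
\[
e_{AB}(x-y)\le g_A(x)+g_B(y)-2t+\theta .
\]
For an edge $\{A,B\}$, one endpoint lies in $\mathcal C$, so the right side is at most $0$. Since $x,y\notin\mathcal B_2$, the same inequality gives $\sum_{A,B}\exp(e_{AB}(x-y)/\theta)\le e\ell^6=R$, so $\psi(x-y)\le0$. Thus $W_G(x-y)=0$.

Use $\nu_0(\cdot\mid S)$ as a test measure in \eqref{eq:F}. This gives $F_G\le-\log\nu_0(S)-\log(1-\zeta)\le q+o(p)$.
\end{proof}

\subsection{A Matching Bounds the Vacated Mass from Below}

The next lemma is the main step. It shows that typical points in the slices of two adjacent vertices can be paired so that every pair is penalized, and that these pairs are not too rare under the product measure. Let $P_{A,j}=\nu_0(\cdot\mid\Lambda_{A,j})$.

\begin{lemma}[Coupling]\label{lem:coupling}
Let $\{A,B\}$ be an edge and let $j,j'\ge1$ satisfy $j+j'=\ell-1$. There is a probability measure $\Gamma$ on pairs $(x,y)$ such that:
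\begin{enumerate}
\item[(a)] $\Gamma\le2\ell^{10\ell}\,P_{A,j}\otimes P_{B,j'}$;
\item[(b)] the marginals of $\Gamma$ are within $\mathcal O(\ell^{-1/2})$ of $P_{A,j}$ and $P_{B,j'}$ in total variation;
\item[(c)] $W_G(x-y)\ge\lambda/(2\ell^3)$ holds $\Gamma$-almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i_k(x)$ be the position of the maximum of $x$ in block $k$. For the other positions $i$ in that block, put $u_i(x)=(1-e^{-x_i})/(1-e^{-M_k(x)})$. The event $\Lambda_{A,j}$ depends only on the block maxima and the cells that contain them. So under $P_{A,j}$, the positions $i_k$ are independent and uniform in $A_k$. Given these positions and the maxima, the $u_i$ are i.i.d.\ uniform on $[0,1]$.

Let $\eta=\ell^{-5}$. Define $\Gamma$ as $P_{A,j}\otimes P_{B,j'}$ conditioned on the event
\[
\mathcal A=\bigl\{\text{for all }k:\ i_k(x)\ne i_k(y),\ \ u_{i_k(y)}(x)\le\eta,\ \ u_{i_k(x)}(y)\le\eta\bigr\}.
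\]
This event has probability at least $((1-1/D)\,\eta^2)^\ell\ge\ell^{-10\ell}/2$, which proves (a).

Let $D_k=|B_k\setminus\{i_k(x)\}|$. It equals $D-1$ if $A_k=B_k$ and $D$ otherwise, so it does not depend on $x$. Integrating out $y$, the first marginal of $\Gamma$ has density
\[
\prod_{k=1}^\ell\frac{\#\{i\in B_k\setminus\{i_k(x)\}:u_i(x)\le\eta\}}{\eta D_k}
\]
with respect to $P_{A,j}$. The numerators are independent $\mathrm{Binomial}(D_k,\eta)$ variables. The density therefore has second moment at most $(1+\frac1{\eta(D-1)})^\ell=1+\mathcal O(1/\ell)$. The Cauchy--Schwarz inequality gives (b) for the first marginal, and the second is symmetric.

If $u_i(x)\le\eta$, then $x_i\le2\eta$. So on $\mathcal A$,
\[
g_A(x-y)\ge\sum_k\bigl(x_{i_k(x)}-y_{i_k(x)}\bigr)\ge g(x)-2\ell\eta,
\]
and likewise $g_B(y-x)\ge g(y)-2\ell\eta$. Hence
\[
e_{AB}(x-y)\ge\theta-\frac{(j+j')\,\theta}\ell-4\ell\eta=\ell^{-3}-4\ell^{-4}.
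\]
By \eqref{eq:moreau}, smoothing loses at most a further $2\ell^{-4}$. This proves (c).
\end{proof}

Let $\rho,Z,I$ be as in \eqref{eq:EL} for $(V_0,W_G)$. Define the \emph{vacated set} $\mathcal V=\{\rho\le1/\ell\}$.

\begin{lemma}\label{lem:matching}
$\nu(\mathcal V\cap\Lambda)\ge q-o(p)$.
\end{lemma}

\begin{proof}
Fix a maximum matching and orient its edges. For each of its edges $(A,B)$ and each $j\in[\ell-2]$, put $j'=\ell-1-j$ and let $\Gamma_{A,j}$ be given by Lemma~\ref{lem:coupling}. The slices $\Lambda_{A,j}$ and $\Lambda_{B,j'}$ that arise in this way are pairwise disjoint. By part (b) of that lemma,
\begin{equation}\label{eq:pair}
P_{A,j}(\mathcal V)+P_{B,j'}(\mathcal V)\ge1-o(1)-\Gamma_{A,j}(\mathcal V^c\times\mathcal V^c).
\end{equation}

On $\mathcal V^c$ we have $\pi_G\ge\rho\nu\ge\nu_0/(2\ell)$. Each slice has $\nu_0$-mass at least $p/(2n\ell)$. Parts (a) and (c) therefore give
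\[
\Gamma_{A,j}(\mathcal V^c\times\mathcal V^c)\le2\ell^{10\ell}\Bigl(\frac{2n\ell}p\Bigr)^2(2\ell)^2\,\frac{2\ell^3}\lambda\iint_{\Lambda_{A,j}\times\Lambda_{B,j'}}W_G(x-y)\,\pi_G(\D x)\,\pi_G(\D y).
\]
The integrals sum to at most $2I$, and $I\le F_G\le1$ by Lemma~\ref{lem:cover}. Since $\lambda=n\ell^{11\ell}$,
\[
\sum_{(A,B),\,j}\Gamma_{A,j}(\mathcal V^c\times\mathcal V^c)\le128\,n\,\ell^{7-\ell}p^{-2}=o(n).
\]
Now sum \eqref{eq:pair} and use Lemma~\ref{lem:reference}(b):
\[
\nu_0(\mathcal V\cap\Lambda)\ge(1-o(1))\,\frac p{n\ell}\,\bigl[(1-o(1))(\ell-2)\mm(G)-o(n)\bigr]=q-o(p).
\]
Lemma~\ref{lem:reference}(d) transfers this bound to $\nu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:encoding}]
The bounds on $p$ are in Lemma~\ref{lem:reference}. By \eqref{eq:EL} and Lemma~\ref{lem:cover}, $-\log Z\le2F_G=\mathcal O(p)$. Thus $Z=1-\mathcal O(p)$, and $\D\pi_G/\D\nu\le2/\ell$ on $\mathcal V$.

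The function $\Phi(u)=u\log u-u+1$ is nonnegative, and it decreases on $[0,1]$ from $\Phi(0)=1$. By Lemma~\ref{lem:matching},
\[
\KL(\pi_G\,\|\,\nu)=\int\Phi\Bigl(\frac{\D\pi_G}{\D\nu}\Bigr)\D\nu\ge\Phi(2/\ell)\,\nu(\mathcal V)\ge q-o(p).
\]
Together with Lemma~\ref{lem:cover} and \eqref{eq:EL}, this gives $F_G=q+o(p)$ and $I=o(p)$. Hence $1-Z\le-\log Z=q+o(p)$.

Since $0\le f\le1$ and $f=1$ on $\Lambda$,
\[
q-o(p)\le(1-1/\ell)\,\nu(\mathcal V\cap\Lambda)\le\int f\,(1-\rho)\,\D\nu\le1-Z\le q+o(p).
\]
So $\int f\,\D\pi_G=Z^{-1}\bigl(\int f\,\D\nu-q+o(p)\bigr)$. The bracket is $\mathcal O(p)$ and $Z^{-1}=1+\mathcal O(p)$, so dropping the factor $Z^{-1}$ costs $\mathcal O(p^2)=o(p)$.
\end{proof}

\subsection{Each Query Sees Few Edges}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Call $(A,B)$ \emph{heavy} at $z$ if $e_{AB}(z)\ge\psi(z)-\theta$. A heavy pair contributes at least a fraction $1/(eR)$ of the sum that defines $\psi(z)$. So there are at most $eR$ heavy pairs.

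Each $e_{AB}-\psi$ is $4\sqrt\ell$-Lipschitz. On the ball of radius $\theta/(4\sqrt\ell)$ around $z$, every pair that is not heavy at $z$ therefore satisfies $e_{AB}\le\psi$. On this ball, $\Psi_G$ is determined by the adjacencies of the heavy pairs. For $\ell\ge4$, the radius $2s\sqrt\ell$ in \eqref{eq:moreau} is at most half the radius of the ball. Hence $W_G$ is determined on the concentric ball of half the radius.
\end{proof}

\section{Proofs of the Lower Bounds}\label{app:lower}

\subsection{The Quadratic Lower Bound}\label{app:quadratic}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $\delta<1$. Fix $r$ so large that $(2-\delta/2)\,r/(r+12)>2-\delta$. Let $\ell$ be the largest integer with $\ell^{(r+12)\ell}\le\kappa$. For large $\kappa$ we then have $\ell\le\log\kappa$ and $n=\kappa^{r/(r+12)-o(1)}$.

\emph{The instance.} Let $J=\ell^{12}/\alpha$, so that $Jd_0=\ell^{2r+36}$, and take $C=2r+36$. Write $x\in\R^d$ as $(x^{(1)},\dots,x^{(J)},x')$ with each $x^{(i)}\in\R^{d_0}$. For a bipartite graph $G$ on $[m]^\ell$, set
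\[
V(x)=\sum_{i=1}^JV_0(x^{(i)})+\frac\alpha2\norm{x'}^2,\qquad W(z)=\sum_{i=1}^JW_G(z^{(i)}).
\]
By \eqref{eq:kappa}, the condition number is at most $\kappa$. The potential and interaction energies depend only on the marginals of the $x^{(i)}$ and of $x'$. By subadditivity of entropy, $\pi$ is the product of $\pi_G^{\otimes J}$ and a Gaussian. Also $\min\mathcal E=JF_G+c$, where $c$ does not depend on $G$.

\emph{Each task estimates the matching number.} Let $\bar f(x)=\frac1J\sum_if(x^{(i)})$. Under $\pi$ it has mean $\int f\,\D\pi_G$ and standard deviation at most $J^{-1/2}=o(p)$. Since $f$ is $\ell^{5/2}$-Lipschitz, $\bar f$ is $\ell^{5/2}J^{-1/2}$-Lipschitz. Let $\hat X$ be the output of the sampler.

In case (i), we can couple $\hat X$ with $X\sim\pi$ so that
\[
\E|\bar f(\hat X)-\bar f(X)|\le\ell^{5/2}(J\alpha)^{-1/2}=\ell^{-7/2}=o(p).
\]
In case (ii), we can couple them so that $\hat X=X$ with probability at least $3/4$. In both cases, Proposition~\ref{prop:encoding} shows that, with probability at least $3/4-o(1)$,
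\begin{equation}\label{eq:estimator}
\frac np\Bigl(\int f\,\D\nu-\bar f(\hat X)\Bigr)=\mm(G)+o(n).
\end{equation}
In case (iii), we obtain $F_G$ to within $1/J=o(p)$, and hence $\mm(G)$ to within $o(n)$, with probability at least $3/4$. The quantities $p$, $\int f\,\D\nu$ and $c$ require no knowledge of $G$.

\emph{Counting queries.} Suppose the algorithm makes at most $Q$ queries to $W$ in expectation. Stopping it after $100Q$ queries keeps the success probability above $2/3$. By Lemma~\ref{lem:local}, each query can be answered with at most $eRJ=\poly(\ell)$ adjacency queries. Theorem~\ref{thm:abrr}, applied with $\delta/2$, gives $Q\poly(\ell)\gtrsim n^{2-\delta/2}$. By the choice of $r$, we conclude that $Q\ge\kappa^{2-\delta}$ for large $\kappa$.
\end{proof}

\subsection{NP-Hardness}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Take $r=1$, and let $\ell$ be a power of two that exceeds a large constant and the size of the formula, and is at most twice the larger of these. Identify addresses with bit strings of length $\ell\log_2\ell$. Join $A$ and $B$ if $A\oplus B$ begins with a $1$ followed by a satisfying assignment.

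This graph is bipartite, with sides given by the first bit. If the formula is unsatisfiable, it has no edges. Otherwise, fix a string $w$ that begins with a $1$ followed by a satisfying assignment. Then $A\mapsto A\oplus w$ is a perfect matching. So $\mm(G)$ is $0$ or $n/2$ accordingly.

Use the potentials of \S\ref{app:quadratic} in dimension $d=Jd_0=\poly(\ell)$. By \eqref{eq:kappa}, $\log\kappa\le13\ell\log\ell\le d$. By Lemma~\ref{lem:reference}(a) and (d), rejection sampling from $\nu_0$ estimates $p$ and $\int f\,\D\nu$ to within $p/100$ in polynomial time. Then \eqref{eq:estimator} decides satisfiability.

It remains to show that the potentials are explicit. The weights $\exp(e_{AB}(z)/\theta)$ factor over the $2\ell$ symbols of $(A,B)$. So $\psi(z)$ can be computed in polynomial time, and the normalized weights form a product distribution on $[m]^{2\ell}$. Every prefix of a heavy pair has probability at least $1/(eR)$. At each length there are $\mathcal O(R)$ prefixes of probability at least $1/(2eR)$. Extending prefixes one symbol at a time therefore lists a superset of the heavy pairs in polynomial time, and the gap between the two thresholds absorbs rounding errors. Adjacency can be checked in polynomial time, so $\Psi_G$ can be evaluated in polynomial time.

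The Moreau envelope of $\Psi_G$ and the projection onto $K$ are strongly convex minimization problems. The ellipsoid method \cite{GLS88} computes their values and minimizers to any number of bits in polynomial time. These give $V_0$, $W_G$ and their gradients.
\end{proof}

\subsection{The Exponential Lower Bound}\label{app:exp}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
This proof does not use the notation of \S\ref{sec:encoding}, and limits are as $d\to\infty$. Let $\gamma$ be the standard Gaussian measure. Set $\tau^2=d/2000$, $\lambda=e^{2\tau^2}$ and $M=\lceil e^{0.7\tau^2}\rceil$. Draw independent uniform unit vectors $u_1,\dots,u_M$, and define
\[
\Psi_0(z)=(\norm z-1.5\sqrt d)_+,\qquad\Psi_1(z)=\max\Bigl\{\Psi_0(z),\ \max_j|\langle u_j,z\rangle|-2\tau\Bigr\}.
\]
For $i=0,1$, let $W_i=\lambda\Psi_i^{(1)}$. These interactions are even, convex and $e^{d/1000}$-smooth. Let $\pi_i$ and $F_i$ be the corresponding minimizers and values in \eqref{eq:F}. We use the standard bounds on spherical caps: for a fixed unit vector $v$ and $0\le c<1$,
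\begin{equation}\label{eq:caps}
d^{-1/2}(1-c^2)^{(d-1)/2}\lesssim\Pp(\langle u_1,v\rangle>c)\le e^{-dc^2/2}.
\end{equation}

\emph{The measure $\pi_0$ is close to $\gamma$.} Use $\gamma$ as a test measure in \eqref{eq:F}. For $Y\sim\gamma$, Gaussian concentration gives
\[
\KL(\pi_0\,\|\,\gamma)\le F_0\le\lambda\,\E(\norm Y-1.06\sqrt d)_+\le e^{0.001d}\,e^{-0.0018d}=o(1).
\]
Hence $\pi_0(\norm x\ge0.99\sqrt d)=1-o(1)$.

\emph{The measure $\pi_1$ lives on a smaller ball.} The interaction $W_1$ vanishes on the ball of radius $2\tau$. Testing with $\gamma$ conditioned on the ball of radius $\tau$ gives $F_1=\mathcal O(d)$.

If $\langle u_j,x\rangle>\tau+\frac12$ and $\langle u_j,y\rangle<-\tau-\frac12$, then $W_1(x-y)\ge\lambda/2$ by \eqref{eq:moreau}. By uniqueness, $\pi_1$ is even. Therefore
\[
\frac\lambda4\,\pi_1\bigl(\langle u_j,x\rangle>\tau+\tfrac12\bigr)^2\le F_1 .
\]
Let $P=\{x:\max_j|\langle u_j,x\rangle|\le\tau+\frac12\}$. A union bound gives $\pi_1(P^c)=\mathcal O(M\sqrt{d/\lambda})=o(1)$.

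Fix $x$ with $\norm x\ge0.95\sqrt d$. By \eqref{eq:caps}, each $u_j$ excludes $x$ from $P$ with probability at least $e^{-0.6\tau^2}$. So the set $P'=P\cap\{\norm x\ge0.95\sqrt d\}$ satisfies $\E\gamma(P')\le\exp(-e^{0.1\tau^2})$. With probability $1-o(1)$ over the $u_j$, we then have $\gamma(P')\le e^{-d^2}$. In that case the entropy inequality gives
\[
\pi_1(P')\le\frac{\KL(\pi_1\,\|\,\gamma)+\log2}{\log(1/\gamma(P'))}=\mathcal O(1/d),
\]
and so $\pi_1(\norm x\ge0.95\sqrt d)=o(1)$.

\emph{The oracles are hard to distinguish.} Fix $z$, and suppose that $|\langle u_j,z\rangle|\le2\tau-4+\Psi_0(z)$ for all $j$. Then $\Psi_0=\Psi_1$ on the ball of radius $2$ around $z$, so $W_0=W_1$ near $z$ by \eqref{eq:moreau}. For $z\ne0$,
\[
\frac{2\tau-4+\Psi_0(z)}{\norm z}\ge\frac{2\tau-4+\Psi_0(z)}{1.5\sqrt d+\Psi_0(z)}\ge\frac{2\tau-4}{1.5\sqrt d}.
\]
By \eqref{eq:caps}, the supposition fails with probability at most $2Me^{-(2\tau-4)^2/4.5}\le e^{-0.17\tau^2}$.

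Run the algorithm on $W_0$ and on $W_1$ with the same random seed. The run on $W_0$ is independent of the $u_j$. If it makes $Q$ queries in expectation, then the two runs differ with probability at most $Qe^{-0.17\tau^2}$.

Under either accuracy guarantee, the output can be coupled to lie within $0.02\sqrt d$ of an exact sample with probability at least $3/4$. So the output has norm at least $0.97\sqrt d$ with probability at least $3/4-o(1)$ on $W_0$, and at most $1/4+o(1)$ on the random $W_1$. It follows that $Q\ge(1/2-o(1))\,e^{0.17\tau^2}\ge e^{d/20000}$.
\end{proof}

\end{document}
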